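# Minimality of product-quotient surfaces with $p_g=0$, and the minimal model of the fake Godeaux surface

Claude

*Autonomous unpublished manuscript*

## Introduction

This article concerns the classification of product-quotient surfaces with $p_g=0$ by Bauer and Pignatelli [BP12], which continues [BCG08] and [BCGP12]. We prove its geometric part without enumerating the surfaces, and we correct one of its assertions. We work over $\mathbb C$, with the usual notation for the invariants of a surface.

**Definition 0.1.** Let a finite group $G$ act faithfully on curves $C_1,C_2$ of genera $g_1,g_2\ge2$, and diagonally on their product. The minimal resolution $S$ of $X=(C_1\times C_2)/G$ is a *product-quotient surface*, with *quotient model* $X$.

The main theorem of [BP12] makes three assertions about surfaces with $p_g=0$.

1. Those isogenous to a product form 17 components of the moduli space, 13 of which consist of product-quotient surfaces. This is quoted from earlier work.
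2. The minimal product-quotient surfaces of general type form 72 families.
3. Exactly one product-quotient surface with $K^2>0$ is not minimal. This *fake Godeaux surface* has $K^2=1$ and $\pi_1=\mathbb Z/6$, and its minimal model has $K^2=3$.

**The last clause is false.** We prove the following corrected form of assertion 3.

**Theorem 0.2.**

1. *Every product-quotient surface with $p_g=0$ and $K^2>0$ is of general type. Up to isomorphism, exactly one of them is not minimal.*
2. *This surface has $K^2=1$ and fundamental group $\mathbb Z/6$.*
3. *Its minimal model has $K^2=2$.*

**Corollary 0.3.** *There is a numerical Campedelli surface with topological fundamental group $\mathbb Z/6$.*

This is the case of [BCP11, Question 2.17] recorded as open in [Fr13]. Examples with algebraic fundamental group $\mathbb Z/6$ are due to Neves and Papadakis [NP09].

**Remark 0.4.** This is not a new proof of the whole classification: **we do not reprove the counts in assertions 1 and 2.** For assertion 2 we replace Sections 3, 4 and 5 of [BP12], that is, everything that follows the main computer search. The number 72 still depends on that search. Theorem 0.2 does not, and its proof uses no result of [BP12].

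Earlier minimality proofs start from a computer list. They go through the baskets in the list [BP12], inspect a second list [BP16], or apply a numerical criterion to each entry [Fa26]. We argue directly with the invariant $\gamma$ of [BP16]. If $\gamma>0$, or if there is a $(-1)$-curve, the problem reduces to the case where all singular points lie on one fibre of each fibration. The basket then determines the indices of certain normalizers in $G$, and the integrality of these indices leaves very few possibilities.

Besides textbook material, we use the following results.

* **(H)** [Co87] A curve of genus less than 118 with a group of signature $(2,3,7)$ has genus $3$, $7$, $14$ or $17$. The group is, respectively, $PSL(2,7)$, $PSL(2,8)$, $PSL(2,13)$, or an extension of $PSL(2,7)$ with kernel $\mathbb F_2^3$.
* **(R)** [Re78] If a minimal surface of general type has $p_g=0$ and $K^2=1$, then $|H_1(S,\mathbb Z)|\le5$.
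* **(A)** [Ar68] If $\Gamma$ acts properly discontinuously on the bidisc, the fundamental group of the quotient is $\Gamma$ modulo the subgroup generated by the elements with fixed points.

We also use the character table and subgroups of $PSL(2,7)$, and two further classical facts about it. Its universal central extension is $SL(2,7)$. Any generating pair of type $(2,3,7)$ gives the presentation $\langle x,y\mid x^2,y^3,(xy)^7,[x,y]^4\rangle$.

Section 1 collects the formulae. Section 2 treats $\gamma>0$, and Section 3 excludes the cases skipped by the search of [BP12]. Section 4 proves minimality, and Section 5 studies the fake Godeaux surface. Section 6 records what is left to the computer.

## 1. Theoretical background

In Sections 1–4, $S$ is a product-quotient surface with $p_g=0$ and $K_S^2>0$. Let $F_i$ be a fibre of $f_i\colon S\to C_i/G$.

Since $F_1$ is nef and $K_SF_1>0$, no negative multiple of $K_S$ is effective. By Riemann–Roch, $S$ is of general type. Hence $q=0$ and $C_i/G\cong\mathbb P^1$.

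Let $t_i$ be the *signature* of $C_i\to\mathbb P^1$, that is, the list $(m_1,\dots,m_r)$ of its branching indices. Then $G$ is a quotient of the polygonal group
$$\mathbb T(t_i)=\langle c_1,\dots,c_r\mid c_j^{m_j},\ c_1\cdots c_r\rangle .$$
Put $\Theta_i=-2+\sum(1-1/m_j)$, so that $2g_i-2=|G|\Theta_i$, and put $\xi=|G|\Theta_1\Theta_2$. Note that $F_1F_2=|G|$.

### 1.1. The numerical invariants

We recall the structure of the fibres from [Se96] and [Po10]. A singular point of $X$ has *type* $a/n$ and *order* $n$ if its stabilizer acts by $(u,v)\mapsto(\zeta^au,\zeta v)$, $\zeta^n=1$, in local coordinates of $C_1$ and $C_2$. The *basket* is the multiset of types. Let $a'$ be the inverse of $a$ modulo $n$, with $0<a,a'<n$. Exchanging the factors replaces $a$ by $a'$; it matters that we distinguish the two.

The point is resolved by a string of rational curves $E_i$ with $E_i^2=-b_i$, where $n/a=[b_1,\dots,b_k]$. Define vectors $v_i=(\alpha_i,\beta_i)$ by
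$$v_0=(1,0),\qquad v_1=\tfrac1n(a,1),\qquad v_{i-1}+v_{i+1}=b_iv_i .$$
Then $v_k=\frac1n(1,a')$. Summing over all strings,
$$K_S\equiv\Theta_1F_1+\Theta_2F_2-\Delta,\qquad \Delta=\sum(1-\alpha_i-\beta_i)E_i. \tag{1}$$

The fibre of $f_1$ over a branch point of index $m$ has a *central component* $Y\cong C_2/H$, where $H$ is the cyclic stabilizer, of order $m$. The singular points on this fibre are the branch points of $C_2\to Y$, and their orders are the branching indices. Summing over these points,
$$F_1\equiv m\Big(Y+\sum\alpha_iE_i\Big),\qquad -Y^2=\sum\frac an\in\mathbb Z. \tag{2}$$
The same holds for $f_2$, with $\beta_i$ and $a'$. Thus no fibre contains exactly one singular point, and if it contains exactly two, their types are $a/n$ and $(n-a)/n$.

Let $D$ be the reduced exceptional divisor and $l$ its number of components. Set
$$w=K_SD=\sum(b_i-2),\qquad c=\sum\frac{a+a'}n,\qquad \mu=\sum\Big(1-\frac1n\Big).$$
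Adjunction gives $(K_S+D)\Delta=c-2\mu$, and (1) gives $D\Delta=-w$. Therefore
$$K_S^2=2\xi-(w+c-2\mu),\qquad e(X)=\xi+\mu, \tag{3}$$
the second formula coming from the quotient map.

Put $W=(H^1(C_1,\mathbb Q)\otimes H^1(C_2,\mathbb Q))^G$. This is the orthogonal complement of $F_1,F_2$ and the $E_i$ in $H^2(S,\mathbb Q)$. The Hodge decomposition of $H^1(C_1)$ splits $W_{\mathbb C}$ into two conjugate halves, so $\dim W=2\gamma$ for an integer $\gamma\geq 0$.

Noether's formula reads $K_S^2=10-b_2(S)$, and $e(X)=4+2\gamma$. With (3), we obtain the formulae of [BP16]:
$$K_S^2=8-l-2\gamma,\qquad \xi=4+2\gamma-\mu,\qquad w+c-l=6\gamma. \tag{4}$$

A pair $a/n,(n-a)/n$ contributes zero to $w+c-l$. Indeed it contributes $2$ to $c$, and by Riemenschneider duality two such strings of total length $k$ have $\sum(b_i-2)=k-2$.

### 1.2. How to read group theoretical data from the basket

Call $X$ *concentrated* if it is singular and all its singular points lie on one fibre of $f_1$ and on one fibre of $f_2$. Let $Y,Z$ be the central components of these fibres, $m,m'$ their multiplicities and $g,g'$ their genera. Put
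$$\theta=2g-2+\mu,\qquad \eta=\Theta_1+\frac1m,$$
and define $\theta',\eta'$ symmetrically. The entries $m_j$ of $t_1$ belonging to the remaining branch points are the *other indices*. Thus $\eta=-1+\sum(1-1/m_j)>0$. If $\eta\le1/3$, the only possibilities are:

| $\eta$ | $1/6$ | $1/4$ | $3/10$ | $1/3$ |
|---|---|---|---|---|
| other indices | $2,3$ | $2,4$ | $2,5$ | $3,3$ or $2,6$ |

We use this table repeatedly.

**Lemma 1.1.** *Let $X$ be concentrated.*

a) *We have $2g_2-2=m\theta$ and $\eta=(g+1+\gamma)/(g_2-1)$.*

b) *The stabilizers on $C_1$ belonging to the other indices act freely on $C_2$. In particular these indices divide $g_2-1$.*

c) *Let $P\le G$ have order $d>1$ and fix a point of $C_1\times C_2$. Let $\varepsilon_d=\sum 1/n$, summed over the singular points with $d\mid n$. Then*
$$|N_G(P)|=mm'\varepsilon_d,\qquad \iota_d:=[G:N_G(P)]=\frac{\theta\theta'}{\xi\,\varepsilon_d}.$$
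*The residues $a \bmod d$ of these points form one coset of the image of $N_G(P)$ in $\operatorname{Aut}P=(\mathbb Z/d)^*$.*

d) *If $g=0$, then $m$ is the least common multiple of the orders of the singular points. For the baskets $\{4\times\frac14\}$ and $\{\frac17,\frac27,\frac47\}$ we have $g,g'\ge1$.*

*Proof.* a) Apply Hurwitz's formula to $C_2\to Y$. Then use $\Theta_1=\xi/(m\theta)$ and $\xi+\theta=2(g+1+\gamma)$.

b) The corresponding fibres contain no singular point.

c) We may assume $P\le H$. The covering $C_2\to Y$ shows that $P$ has $m\varepsilon_d$ fixed points on $C_2$. They lie in a single $G$-orbit, with cyclic stabilizers of order $m'$. Each stabilizer has only one subgroup of order $d$, so $N_G(P)$ permutes these fixed points transitively.

This gives $|N_G(P)|$. Comparing the tangent characters of $P$ at these points gives the assertion on residues. Finally, $|G|=mm'\theta\theta'/\xi$ by a).

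d) If $Y$ is rational, $H$ is generated by the inertia groups of $C_2\to Y$, which gives $m$. For the two baskets, $C_2$ would then be $y^4=f(x)$ with $f$ a separable quartic, or the Klein curve $y^7=x(x-1)^2$. Both are smooth plane quartics.

By b), some involution would act freely on $C_2$. But an involution of a plane quartic is linear and fixes a line pointwise. The same argument applies to $Z$. ∎

## 2. The classification of the case $\gamma>0$

**Theorem 2.1.** *If $\gamma>0$, then $\gamma=1$, $X$ is concentrated, and, up to exchanging the factors, one of the following holds:*

* *the basket is $\{4\times\frac14\}$;*
* *the basket is $\{\frac17,\frac27,\frac47\}$, $G=PSL(2,7)$, $t_1=(3,3,7)$ and $t_2=(2,4,7)$.*

This follows from the next three lemmas.

**Lemma 2.2.** *If $\gamma>0$, then $\gamma=1$ and $X$ is concentrated. The basket is $\{4\times\frac14\}$, $\{\frac14,\frac18,\frac58\}$ or $\{\frac17,\frac27,\frac47\}$, or it consists of three points of orders $(3,6,6)$, $(2,8,8)$ or $(4,5,20)$.*

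*Proof.* By (4), $l\le7-2\gamma\le5$ and $w+c-l\ge6$. A fibre with two strings contributes $0$ to $w+c-l$. A fibre with three strings of length one has orders $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and contributes at most $4$. Hence $X$ is concentrated, it has $s\ge3$ singular points, $l\in\{4,5\}$ and $\gamma=1$. Thus
$$\sum b_i=3l+6-c.$$

Put $y=\sum a/n\in\{1,2\}$. If at most one string has length greater than one, then (2), for both fibrations, forces $a=a'$. That string is therefore symmetric, and $c=2y$. We use the inequality $(\sum x_j)(\sum 1/x_j)\ge k^2$ for $k$ positive numbers.

*Five points.* Here $\sum b_i=21-2y$, so the inequality excludes $y=1$. For $y=2$ the orders are $(2,2,2,3,6)$, $(2,2,2,4,4)$ or $(2,2,3,3,3)$. None has sum $17$.

*Four points.* If $y=2$, the strings are four copies of $[2]$, or $[2],[2],[3],[2,2]$. In both cases $\sum b_i$ is too small. If $y=1$ and $l=4$, equality holds in the inequality, and we get $\{4\times\frac14\}$.

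If $y=1$ and $l=5$, the strings are $[p],[q],[r],[b,b]$ with $p+q+r+2b=19$. Since $b/(b^2-1)>1/b$, we have $p+q+r+b>16$, so $b=2$. Then $1/p+1/q+1/r=1/3$ and $p+q+r=15$, which is impossible.

*Three points.* A string of length $k$ has $a/n\le k/(k+1)$, so $y=1$ and $c=2$.

Suppose first that two of the strings are $[p],[q]$, and let the third have type $a/n$. Then $(p+q)/pq=(n-a)/n$, so $n-a$ divides $p+q$.

* For $[b,b]$, this says $b^2-b-1\mid16-2b$. So $b=2$ or $3$, and the orders are $(3,6,6)$ or $(2,8,8)$.
* For $[2,d,2]$, it says $2d-3\mid15-d$. So $d=2,3,6$, and $(p+q,pq)=(13,52),(12,32),(9,20)$. The first has no solution. The others give $\{\frac14,\frac18,\frac58\}$ and the orders $(4,5,20)$.
* For $[3,2,3]$, it says $7\mid11$. For every other $[b,d,b]$ with $b\ge3$, we have $n-a\ge13>p+q$.

Otherwise the strings are $[p],[b,b'],[d,d']$, with entries adding up to $19$. The equality $\sum a/n=\sum a'/n$ reads
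$$\frac{b'-b}{bb'-1}=\frac{d-d'}{dd'-1}.$$
If both sides are nonzero, the entries of each pair add up to at most $12$. The values for $b<b'$ and $b=2,3,4,5$ are
$$\tfrac15,\tfrac27,\tfrac13,\tfrac4{11},\tfrac5{13},\tfrac25,\tfrac7{17},\tfrac8{19};\quad \tfrac1{11},\tfrac17,\tfrac3{17},\tfrac15,\tfrac5{23},\tfrac3{13};\quad \tfrac1{19},\tfrac2{23},\tfrac19,\tfrac4{31};\quad\tfrac1{29},\tfrac1{17}.$$
The only repetition comes from $[2,3]$ and $[3,7]$, and gives the orders $(4,5,20)$. Two possibilities remain.

* The two strings are reverses of each other. Then $(b+b')/(bb'-1)=(p-1)/p$ with $p=19-2(b+b')$, so $p-1\mid b+b'$. Thus $(b+b',bb')=(6,8)$ or $(8,13)$. Only the first is possible, and it gives $\{\frac17,\frac27,\frac47\}$.
* The strings are $[b,b]$ and $[d,d]$ with $b<d$. For $(b,d)=(2,3),(2,4),(2,5),(2,6),(3,4),(3,5)$, their types add up to $\frac{25}{24},\frac{14}{15},\frac78,\frac{88}{105},\frac{77}{120},\frac7{12}$, while $p=9,7,5,3,5,3$. The sum is never $1-1/p$. ∎

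**Lemma 2.3.** *The orders $(3,6,6)$, $(2,8,8)$, $(4,5,20)$ and $(4,8,8)$ in Lemma 2.2 do not occur.*

*Proof.* We apply Lemma 1.1, exchanging the factors when necessary.

For $(3,6,6)$ we get $\iota_3=(6g+1)(6g'+1)/22$, which is not an integer.

For $(2,8,8)$ we get $\iota_2=(8g+1)(8g'+1)/45$. We may assume $5\mid 8g+1$, so $g\ge3$ and
$$\eta=\frac{8(g+2)}{m(8g+1)}\le\frac8{5m}.$$
Hence $m=8$ and $\eta=1/6$, which gives $2g=11$.

For $(4,5,20)$ we get $\iota_5=2(4g+1)(4g'+1)/7$, and for $(4,8,8)$ we get $\iota_2=(4g+1)(4g'+1)/7$. In both cases we may assume $g\ge5$, so
$$\eta=\frac{4(g+2)}{m(4g+1)}\le\frac4{3m}.$$
Hence $m=8$, $t_1=(2,3,8)$, and the basket is $\{\frac14,\frac18,\frac58\}$.

Moreover $m'=8$ and $t_2$ contains a $2$. For $g'\ge1$ this follows from $\eta'\le12/(5m')$. For $g'=0$ it follows from parts d) and b) of Lemma 1.1, as then $g_1=3$. So $G$ has at least three classes of involutions: with fixed points on $C_1$ only, on $C_2$ only, and on both.

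Let $h$ generate $H$, and put $z=h^4$ and $T=C_G(z)$. Lemma 1.1 c), for $d=2,4,8$, gives the following:

* $T$ has order $32$ and odd index;
* $h^2$ is central in $T$;
* $N_G(\langle h\rangle)$ has order $16$ and induces $h\mapsto hz$.

The group $T/\langle h^2\rangle$ has order $8$ and a non-normal subgroup $\langle\bar h\rangle$, so it is dihedral. Its three classes of involutions are represented by $\bar h$, a central element $\bar y$, and an element $\bar x$ with $(\bar x\bar h)^2=\bar y$. For any lifts $x,y$, we have $yhy^{-1}=hz$, and $y$ commutes with $xh$. Hence $hyh^{-1}=yz$ and $yxy^{-1}=xz$.

No involution lies over $\bar h$, and two involutions in one coset of $\langle h^2\rangle$ differ by $z$. So $T$ has at most three classes of involutions. They must remain distinct in $G$. Thus each Sylow $2$-subgroup contains exactly one conjugate of $z$.

Now let $u$ and $kuk^{-1}$ both lie in $T$. Then $z$ and $k^{-1}zk$ lie in $C_G(u)$, and by Sylow's theorem they are conjugate there. So $u$ and $kuk^{-1}$ are conjugate in $T$. The focal subgroup theorem gives $T\cap G'=T'$, whence $|G^{ab}|\ge|T^{ab}|\ge4$. But $\mathbb T(2,3,8)^{ab}=\mathbb Z/2$. ∎

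**Lemma 2.4.** *For the basket $\{\frac17,\frac27,\frac47\}$, we have $G=PSL(2,7)$, with signatures $(3,3,7)$ and $(2,4,7)$.*

*Proof.* Write $m=7e$. By Lemma 1.1, $g\ge1$ and
$$g_2-1=e(7g+2),\qquad \eta=\frac{g+2}{e(7g+2)}\le\frac1{3e},\qquad \iota_7=\frac{(7g+2)(7g'+2)}{18}.$$
Since the other indices divide $g_2-1$, the possibilities are the following, and symmetrically for $t_2$.

| $t_1$ | $(3,3,7)$ | $(2,3,14)$ | $(2,4,7)$ | $(2,3,7)$ |
|---|---|---|---|---|
| $7g+2$ | 9 | 9 | 16 | 72 |
| $g_2$ | 10 | 19 | 17 | 73 |

Suppose $t_1=(2,3,7)$. By (H), $g_1=17$, so $t_2=(2,4,7)$, and $G$ is an extension of $PSL(2,7)$ with kernel $\mathbb F_2^3$. Let $u$ be the commutator of the generators of orders $2$ and $3$. By the presentation of $PSL(2,7)$, its image $\bar u$ has order $4$, but $u^4\ne1$.

On $\mathbb F_2^3$ we have $1+\bar u+\bar u^2+\bar u^3=(1+\bar u)^3=0$, so all lifts of $\bar u$ have the same fourth power. The elements of order $4$ in $PSL(2,7)$ are all conjugate, so none lifts to an element of order $4$. The generators of type $(2,4,7)$ therefore have images generating a quotient of the dihedral group $\mathbb T(2,2,7)$, a contradiction.

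Since $\iota_7$ is an integer, we may now assume that $t_2=(2,4,7)$ and that $t_1$ is $(3,3,7)$ or $(2,3,14)$. Then $\iota_7=8$ and $|G|=168e$.

Suppose $e=2$. Write $H=P\times\langle z\rangle$ with $|P|=7$. Lemma 1.1 c) gives $C_G(P)=H$. The group $P$ acts on its eight conjugates through a $7$-cycle, so $z$ acts trivially. The kernel of this action meets $P$ trivially and hence centralizes it. So the kernel is $\langle z\rangle$, and $z$ is central.

By (H), $G/\langle z\rangle=PSL(2,7)$. Thus $G$ is $SL(2,7)$ or $PSL(2,7)\times\mathbb Z/2$. In either case the generators of order $2$ of the two signatures are conjugate. Indeed the first group has only one involution, and in the second both generators must project nontrivially to both factors. This contradicts Lemma 1.1 b).

So $|G|=168$. As $G^{ab}$ is a quotient of both $\mathbb Z/3$ and $\mathbb Z/2$, the group $G$ is perfect, and hence $G=PSL(2,7)$. ∎

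## 3. The exceptional cases

This section is not needed for Theorem 0.2. It replaces the computations of [BP12, §3], one of which runs through all groups of order 1536.

**Proposition 3.1.** *If $\gamma=0$, $G$ is solvable and $t_1=(2,3,8)$, then $t_2$ is none of $(2,3,8)$, $(2,3,9)$, $(2,4,6)$.*

*Proof.* The derived series of $\mathbb T(2,3,8)$ continues with $\mathbb T(3,3,4)$ and $\mathbb T(4,4,4)$. Its first quotients are $\mathbb Z/2$, $\mathbb Z/3$ and $(\mathbb Z/4)^2$, and the last is irreducible modulo $2$. Since $G$ is solvable and has an element of order $8$, it maps onto $\mathfrak S_4$ with kernel $N\ne1$.

The covering $C_1\to C_1/N=\mathbb P^1$ is branched with index $2$ over the six vertices of an octahedron. So $\operatorname{Hom}(N,\mathbb Z/2)$ is a nonzero $\mathfrak S_4$-stable space of even sets of vertices. The normal four-group fixes a nonzero vector, which is a union of antipodal pairs. Hence this space contains the set of all vertices, or the three unions of two antipodal pairs.

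Accordingly, $G$ has a quotient $\bar G$ of order $48$ acting in genus $2$, or of order $96$ acting in genus $3$. These are the groups $GL(2,3)$ of the Bolza curve and $(\mathbb Z/4)^2\rtimes\mathfrak S_3$ of the Fermat quartic.

Neither is a quotient of $\mathbb T(2,3,9)$, which has no quotient of order $2$. Nor is either a quotient of $\mathbb T(2,4,6)$. In the first group, the elements outside $SL(2,3)$ have order $2$ or $8$, so two involutions would generate it. The second has no element of order $6$, so it would be a quotient of $\mathbb T(2,4,3)$ or $\mathbb T(2,4,2)$.

Finally let $t_2=(2,3,8)$, and let $\bar C_i$ be the quotient of $C_i$ by the kernel of $G\to\bar G$. Each group $\bar G$ has one class of subgroups of order $3$, one class of cyclic subgroups of order $8$, and one class of involutions outside $\bar G'$. The character of $H^1(\bar C_i,\mathbb Q)$ is $2\cdot\mathbf 1+\mathrm{reg}-\sum\operatorname{Ind}\mathbf 1$, with induction from the three stabilizers. It is therefore the same for $i=1,2$. So $W\ne0$, a contradiction. ∎

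**Corollary 3.2.** *None of the fourteen cases in [BP12, Table 3] occurs.*

*Proof.* Five have a signature $(2,3,7)$ and $|G|\in\{2520,2688,6048\}$, against (H). Four of the others have $K^2\ne8-l$ and a basket excluded by Theorem 2.1. The last five have $\gamma=0$, signatures as in Proposition 3.1, and $|G|\in\{768,1152,1536\}$. Such groups are solvable by Burnside's theorem. ∎

## 4. Rational curves and minimality

**Remark 4.1.** On a smooth surface of general type, the irreducible curves with $KC\le0$ are smooth and rational, and their intersection matrix is negative definite. Indeed, in the minimal model each of them becomes a point or a $(-2)$-curve, so all are contracted in the canonical model.

In particular, if $E$ is a $(-1)$-curve and $C$ is irreducible with $EC\ge2$, then contracting $E$ shows that $KC>EC$.

The use of this remark, and the first inequality below, go back to [BP12, §4].

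**Lemma 4.2.** *If $S$ contains a $(-1)$-curve $E$, then $ED\ge3$ and $w\ge4$.*

*Proof.* If $ED\le2$, then $E\setminus D$ is $\mathbb P^1$ minus at most two points. Its preimage in $C_1\times C_2$ is an unramified covering of it, so $C_1\times C_2$ would contain a rational curve. Hence $ED\ge3$.

Suppose $E$ meets no $(-2)$-curve of $D$. By Remark 4.1, $K_SE_i\ge EE_i$ for all $i$, strictly if $EE_i\ge2$. If $w=3$, then $E$ meets three $(-3)$-curves. Contracting $E$ gives three $(-2)$-curves through a point, contradicting negative definiteness.

Suppose $E$ meets a $(-2)$-curve $A\subset D$. By negative definiteness, $EA=1$ and $E$ meets no other $(-2)$-curve. Contract $E$ and then $A$. This lowers the canonical degree of any other component $B$ by at least $2EB$.

If $EB\ge2$ for some $B$, its image is singular, so $K_SB\ge5$. Otherwise $E$ meets two components $B,B'\neq A$, whose images have intersection number at least $2$. If $w\le3$, both images have $K\le0$, again contradicting negative definiteness. ∎

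**Proposition 4.3.** *If $\gamma=0$, then $S$ is minimal.*

*Proof.* Suppose not. Then $w\ge4$, $c\ge2$ and $w+c=l\le7$. In particular $w\le5$, $l\ge6$ and $c\le3$, so we may assume $\sum a/n=1$.

Let $s$ be the number of strings. Since $a/n\ge1/b_1$, their first entries add up to at least $s^2$. Thus $s^2-2s\le5$, and $s$ is $2$ or $3$.

*Three strings.* Some string has length greater than one, so the reciprocals of the first entries add up to less than $1$. These entries are therefore $(3,3,4)$, $(3,3,5)$, $(3,4,4)$ or $(2,4,5)$.

If $w=4$, they are $(3,3,4)$ and all other entries are $2$. Two types then lie in $\{\frac13,\frac25,\frac37,\dots\}$, and the third lies in $\{\frac14,\frac27,\dots\}\subset[\frac14,\frac13)$. The first two add up to a number in $(\frac23,\frac34]$, so they are $\frac13$ and $\frac25$. The third would be $\frac4{15}$, which is not in the list.

If $w=5$, then $c=2$ and $l=7$, and the last entries also form one of the four triples.

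* Suppose one of the two triples, say the first, is not $(3,3,4)$. It accounts for all of $w$, so each string of length greater than one ends in $2$. The last triple is then $(2,4,5)$, and the strings are $[4],[5],[2,2,2,2,2]$.
* Suppose both are $(3,3,4)$. Exactly four entries exceed $2$, so only one string has length greater than one. The strings are $[3],[4],[3,2,2,2,3]$.

The sums of the types are $\frac14+\frac15+\frac56$ and $\frac13+\frac14+\frac9{20}$. Neither equals $1$.

*Two strings.* Now $X$ is concentrated, with basket $\{a/n,(n-a)/n\}$, and $l\ge6$ forces $n\ge6$. Since $\theta=2g-2/n>0$, we have $g\ge1$, and likewise $g'\geq 1$. With $m=ne$, Lemma 1.1 gives
$$g_2-1=e(ng-1),\qquad\eta=\frac{g+1}{e(ng-1)},\qquad \iota_n=\frac{(ng-1)(ng'-1)}{n+1}.$$
If $g=g'=1$, then $n+1\mid4$, which is false. So we may assume $g\ge2$.

Then $\eta\le3/(11e)$, so $e=1$ and $\eta$ is $\frac14$ or $\frac16$. These values give $(n-4)g=5$ and $(n-6)g=7$ respectively. Hence $n=g=7$ and $t_1=(2,3,7)$.

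If $g'\ge2$, the same computation gives $g_1=49$. If $g'=1$ and $m'=7e'$, then $\eta'=1/(3e')$, so $g_1=6e'+1$ is $7$ or $13$. By (H), $g_1=7$ and $G=PSL(2,8)$, and $\eta'=1/3$.

Both signatures now contain a multiple of $3$. The Sylow $3$-subgroups of $G$ are cyclic, so its subgroups of order $3$ are conjugate. This contradicts Lemma 1.1 b). ∎

**Proposition 4.4.** *If the basket is $\{4\times\frac14\}$, then $S$ is minimal.*

*Proof.* Here $\gamma=1$, $\xi=3$ and $X$ is concentrated. Let $E$ be a $(-1)$-curve. It meets each $(-4)$-curve at most once, so $v=ED$ is $3$ or $4$. Put $x_i=\Theta_i\,EF_i\ge0$. By (1), $x_1+x_2=v/2-1$.

Each of the other indices of $t_1$ is the multiplicity of a multiple fibre, and so divides $EF_1$. Hence $\eta\,EF_1\in\mathbb Z$. By (2), $EF_1/m=EY+v/4$. Thus $x_1\equiv-v/4\pmod{\mathbb Z}$, and likewise for $x_2$.

If $v=4$, some $x_i$ vanishes, so $E$ is the central component of a fibre. But $Y$ and $Z$ are irrational by Lemma 1.1 d), and the remaining ones are unramified quotients of $C_1$ or $C_2$.

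If $v=3$, then $x_1=x_2=1/4$. The projections of $E$ to the span of the $E_i$ and to the span of $F_1,F_2$ have squares $-3/4$ and $2x_1x_2/\xi=1/24$. So its projection to $W$ has square $-7/24$.

The intersection form of $S$ is unimodular of signature $(1,7)$, hence isomorphic to $\langle1\rangle\oplus\langle-1\rangle^7$. Over $\mathbb Q$ it is the orthogonal sum of a hyperbolic plane, $\langle-4\rangle^4$ and $W$. Witt cancellation gives $W\cong\langle-1,-1\rangle$. But $7/24$ is not a sum of two rational squares. ∎

## 5. The fake Godeaux surface

Let $G=PSL(2,7)$, $t_1=(3,3,7)$ and $t_2=(2,4,7)$.

### 5.1. Existence and uniqueness

**Proposition 5.1.** *Exactly one product-quotient surface $S$ has these data and the basket $\{\frac17,\frac27,\frac47\}$. It has $p_g=0$ and $K_S^2=1$.*

*Proof.* Fix $h$ of order $7$. By Frobenius' character formula, the numbers of pairs $(x,y)$ with $xyh=1$ and of orders $(3,3)$, respectively $(2,4)$, are
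$$\frac{56^2}{168}\Big(1+\frac18\Big)=21,\qquad \frac{21\cdot42}{168}\Big(1+\frac13\Big)=7 .$$
The only maximal subgroup containing $h$ has order $21$. It contains $14$ pairs of the first kind and none of the second. So in each case there are seven generating pairs, forming one orbit under conjugation by $\langle h\rangle$.

Each $G$-curve $C_i$ therefore exists and is determined by the conjugacy class of its local monodromy of order $7$. A point of type $\frac17$ occurs exactly when the two classes agree. Since $\operatorname{Aut}G$ is transitive on the elements of order $7$, this condition defines a single surface.

For this surface, all nontrivial stabilizers have order $7$, with normalizers of order $21$. The proof of Lemma 1.1 c) shows that the basket is $\{\frac17,\frac27,\frac47\}$. So $\xi=24/7$, $\mu=18/7$, $w=9$, $c=2$ and $l=5$. Formulae (3), which do not use $p_g=0$, give $K_S^2=1$ and $e(S)=11$. Thus $\chi=1$. As both $C_i/G$ are rational, $q=0$, and so $p_g=0$. ∎

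### 5.2. The fundamental group

**Proposition 5.2.** $\pi_1(S)\cong\mathbb Z/6$.

*Proof.* Let $\varphi_i\colon\mathbb T_i=\mathbb T(t_i)\to G$ be the monodromies, and let $\Gamma=\mathbb T_1\times_G\mathbb T_2$. By (A), the group $\pi=\pi_1(S)=\pi_1(X)$ is $\Gamma$ modulo the subgroup generated by its torsion elements. The nontrivial torsion elements have order $7$. So the surjections of $\Gamma$ onto $\mathbb T_1^{ab}=\mathbb Z/3$ and $\mathbb T_2^{ab}=\mathbb Z/2$ factor through $\pi$. It suffices to show that $|\pi|\le6$.

Put $\Pi=\ker\varphi_2$, and let $N$ be the image of $1\times\Pi$ in $\pi$. Choose $\tau\in\Gamma$ of order $7$, with image $h\in G$. Then $\pi/N$ is a quotient of $\mathbb T(3,3,1)=\mathbb Z/3$.

The subgroup generated by $1\times\Pi$ and $\tau$ is isomorphic to $\varphi_2^{-1}\langle h\rangle$. This is the orbifold group of $Y=C_2/\langle h\rangle$, a curve of genus $1$. Its image in $\pi$ is therefore a quotient of $\pi_1(Y)=\mathbb Z^2$. Hence $N$ is a finitely generated abelian group.

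The preimage of $N$ in $\Gamma$ is normal of index dividing $3$. It surjects onto $\mathbb T_2$, since $\mathbb T_2^{ab}=\mathbb Z/2$. As $N$ is abelian, every character of $N$ thus gives a $\mathbb T_2$-invariant character $\psi\colon\Pi\to\mathbb C^*$.

Pushing out $1\to\Pi\to\mathbb T_2\to G\to1$ along $\psi$ gives a central extension $\hat G$ of $G$ by $\mathbb C^*$, and a lift $\mathbb T_2\to\hat G$ of $\varphi_2$. If the extension is nontrivial, then
$$\hat G=(SL(2,7)\times\mathbb C^*)/\langle(-1,-1)\rangle .$$
The generator of order $4$ then maps to some $(M,\lambda)$ with $M^4=-1$, and so $\lambda^4=-1$. The homomorphism $(M,\lambda)\mapsto\lambda^2$ would give a character of $\mathbb T_2$ of order at least $4$, which is impossible.

So the extension splits, and $\psi$ extends to $\mathbb T_2$. There are at most two such $\psi$, and therefore $|N|\le2$. ∎

### 5.3. The minimal model

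**Theorem 5.3.** *The minimal model of $S$ has $K^2=2$.*

*Proof.* By (R) and Proposition 5.2, $S$ is not minimal. This use of (R) is taken from [BP12].

For the upper bound we write $K_S$ as a combination of fibre components, a device used in [Fa26]. The exceptional curves, indexed by minus their self-intersection, are:

| curve | $E_7$ | $E_4$ | $E_2$ | $E_4'$ | $E_2'$ |
|---|---|---|---|---|---|
| $7(\alpha,\beta)$ | $(1,1)$ | $(1,2)$ | $(4,1)$ | $(2,1)$ | $(1,4)$ |

Since $\Theta_1=4/21$ and $\Theta_2=3/28$, formulae (1) and (2) give
$$12K_S\equiv16Y+9Z+7E_2+4E_2'-5E_7-2E_4-E_4' . \tag{5}$$

Let $E$ be any $(-1)$-curve of $S$. It is none of the curves in (5), since $Y$ and $Z$ have genera $1$ and $2$. By Remark 4.1, it meets each of $E_4,E_4'$ at most once. Intersecting (5) with $E$ gives $-12\ge-5EE_7-3$. Hence $EE_7\ge2$.

Contract $E$ to a point $p$ of a surface $S_1$. The image of $E_7$ is singular at $p$. Suppose that $S_1$ contains a $(-1)$-curve. Either this curve passes through $p$, or it comes from a $(-1)$-curve of $S$. In both cases its intersection number with the image of $E_7$ is at least $2$.

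Contracting it, we obtain a surface with $K^2=3$ on which the image $C$ of $E_7$ satisfies
$$C^2\ge-7+4+4=1,\qquad KC\le5-2-2=1 .$$
Since $C$ is singular, $KC=1$ by Remark 4.1. The Hodge index theorem now gives $3\le K^2C^2\le(KC)^2=1$, which is absurd. So $S_1$ is minimal. ∎

*Proof of Theorem 0.2.* General type was proved at the start of Section 1. By Theorem 2.1 and Propositions 4.3 and 4.4, a non-minimal surface must be that of Proposition 5.1. Proposition 5.2 and Theorem 5.3 give the remaining assertions. ∎

**Remark 5.4.** In [BP12, §5] two $(-1)$-curves $E'$ and $E''$ are described, each meeting $E_7$ twice. The last step of the proof of Theorem 5.3 shows that they cannot both exist.

The error concerns $E''$. It is constructed with degree $6$ over $C_1/G$. It is stated to meet $E_7,E_4,E_4'$ with multiplicities $2,1,1$, and to miss $E_2,E_2'$. By (2), these numbers force its degree to be $5$ modulo $7$.

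The construction identifies two $G$-coverings of $\mathbb P^1$ with the same four branch points, because their monodromies are Hurwitz equivalent. This places the coverings in one connected family, but does not make them isomorphic.

## 6. Some remarks about the remaining computation

Together with the case $K^2=8$ from [BCG08], the main search of [BP12] returns 73 families with $p_g=0$ and $K^2>0$, and leaves fourteen cases undecided. Corollary 3.2 excludes those cases. Theorem 0.2 shows, without inspecting the list, that exactly one family is non-minimal.

Assertion 2 therefore follows from the output of that search alone. We have not verified this output, and we have no proof of the count by hand.
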